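\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mC}{\mathbb C}\newcommand{\mG}{\mathbb G}\newcommand{\mK}{\mathbb K}
\newcommand{\mP}{\mathbb P}\newcommand{\mQ}{\mathbb Q}\newcommand{\mR}{\mathbb R}
\newcommand{\calE}{\mathcal E}\newcommand{\calF}{\mathcal F}\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}\newcommand{\calM}{\mathcal M}\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}\newcommand{\calQ}{\mathcal Q}\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}\newcommand{\calW}{\mathcal W}
\newcommand{\gog}{\mathfrak g}\newcommand{\goh}{\mathfrak h}
\newcommand{\gok}{\mathfrak k}\newcommand{\gol}{\mathfrak l}
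\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eff}{Eff}\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Effective and big divisors on a projective variety with a linear group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let a connected linear algebraic group act on a smooth complex projective variety. We prove that every pseudo-effective $\mQ$-divisor becomes $\mQ$-effective and abundant after adding an arbitrarily small ample class from the rational quotient. Nothing is assumed on the complexity of the action. In particular, on an almost homogeneous variety the Iitaka dimension of every $\mQ$-divisor equals its numerical dimension. We also prove a cone theorem for the pseudo-effective cone, which is rational polyhedral when the general orbit has codimension at most one. Finally, we give a bigness criterion for nef divisors on any almost homogeneous variety.\\
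\textit{keywords}: Almost homogeneous varieties, Effective cone, Big divisors, Numerical dimension.
\end{abstract}

\section*{Introduction}

Ruzzi determined in \cite{Ru09} the effective cone of a projective symmetric variety and characterized its big and nef divisors, building on work of Brion on spherical and wonderful varieties (see \cite{Br89} and \cite{Br07}). Each extremal ray contains a $G$-stable prime divisor or a divisor pulled back from a flag variety, and the failure of bigness is detected by the factors of the restricted root system. He asked for an extension of his criterion to the sober spherical varieties, and for a proof based on the growth of $h^0(mD)$. These works depend on the dense orbit of a Borel subgroup. When the Borel orbits have codimension at most one, the section rings on a unirational variety are still finitely generated by a theorem of Knop (see \cite{Kn93}). Beyond this range finite generation fails, already for compactifications of $\mG_a^3$, and much less is known. The effective cone of a compactification of a solvable group is generated by the boundary (see \cite{HT99} for vector groups). Recently Takloo-Bighash, Tanimoto and Tschinkel have computed it for the one-sided compactifications of a semisimple group (see \cite{TTT26}, \S18).

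We study these questions for an arbitrary action of a connected linear group $G$ on a smooth projective variety $X$. After an equivariant blow-up, the rational quotient is a morphism $f:X\to Y$. Let $A$ be an ample divisor on $Y$ and let $F$ be a very general fibre. Our main result says that, for every pseudo-effective $\mQ$-divisor $D$ and every rational $\eps>0$, a multiple of $D+\eps f^*A$ has a nonzero section and
\[
\kappa(D+\eps f^*A)=\kappa_\sigma(D+\eps f^*A)=\kappa(D|_F)+\dim Y
\]
(see Theorem \ref{main}). Here $\kappa$ is the Iitaka dimension and $\kappa_\sigma$ is the numerical dimension. Thus non-vanishing and abundance hold for all divisors, up to a perturbation coming from the quotient. The perturbation cannot be omitted, even if $Y$ is a curve. If $X$ has a dense orbit $G/H$, then $Y$ is a point and every pseudo-effective $\mQ$-divisor is abundant. In this case each face of the effective cone determines a subgroup $K\supset H$, and $G/H\to G/K$ is the Iitaka fibration of the divisors in the interior of that face (see Theorem \ref{abundance}). For a nef divisor we compute $K$ from the degrees on orbits of one-dimensional subgroups. This gives a bigness criterion for all almost homogeneous varieties, in particular for all spherical ones, and the proof goes through the growth of the spaces of sections (see Theorem \ref{nef}).

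The first half of the proof is a cone theorem. The pseudo-effective cone of $X$ is generated by the limits of effective divisors which do not dominate $Y$, by finitely many $G$-stable divisors, and by pullbacks from flag varieties (see Theorem \ref{cone}). It is rational polyhedral if $\dim Y\leq1$. The generators come from the instability theory of Kempf \cite{Ke78}. This use of instability goes back to Bogomolov \cite{Bo79}, and it is also the method of \cite{TTT26}. The further point, needed to pass to the closure of the effective cone, is a uniform bound on the pullbacks from flag varieties. We obtain it from a Wronskian.

The second half takes place on a fibre. Given a movable curve class $\alpha$ on an almost homogeneous variety, we consider the rational functions whose poles have degree zero on $\alpha$. We prove that the relative tangent sheaf of the fibration which they define has strictly positive slopes (see Theorem \ref{slope}). A count of jets then bounds the growth of sections. Foliations with positive slopes were studied by Campana and P\u aun in \cite{CP19}. Related upper bounds on the numerical dimension are due to Eckl \cite{Ec04}, in terms of numerically trivial foliations, and to Lau \cite{Lau17}, in terms of curves with ample normal bundle. We do not use these results.

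\section{Notation}

In this section we fix the notation and state the results which we quote. We work over $\mC$. Throughout, $G$ is a connected linear algebraic group with Lie algebra $\gog$, and $X$ is a smooth, irreducible, projective $G$-variety of dimension $n$. We call $X$ \textit{almost homogeneous} if $G$ has a dense orbit.

\subsection{Divisors}

Let $N^1(X)$ be the space of $\mR$-divisors modulo numerical equivalence; $G$ acts trivially on it. We denote by $\Eff(X)$ the convex cone generated by the classes of effective divisors, and by $\PE(X)$ its closure. The cone $\PE(X)$ contains no line and its interior is the big cone. A $\mQ$-divisor is \textit{$\mQ$-effective} if it is $\mQ$-linearly equivalent to an effective one.

Every line bundle on $X$ has a power which is $G$-linearizable, and the bundle itself is linearizable for a finite cover of $G$ (see \cite{KKLV}). If $X$ is almost homogeneous, then it is unirational, hence simply connected. In that case $H^1(X,\calO_X)=0$ and $\Pic(X)$ is a lattice in $N^1(X)$.

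The \textit{numerical dimension} $\kappa_\sigma(D)$ of a pseudo-effective $\mR$-divisor $D$ is the largest integer $k$ such that
\[\limsup_{m\to\infty}\ m^{-k}\,h^0(X,\lfloor mD\rfloor+B)>0\]
for some divisor $B$. A $\mQ$-divisor satisfies $\kappa(D)\leq\kappa_\sigma(D)$, and it is \textit{abundant} if equality holds. If $D$ is nef, then $\kappa_\sigma(D)$ is the largest $k$ such that $D^k$ is not numerically trivial (see \cite{Na04}, V.2.7). If $D$ is not pseudo-effective, both dimensions are $-\infty$.

\subsection{The rational quotient}\label{sez: quotient}

A \textit{quotient morphism} is a $G$-invariant morphism $f:X\to Y$ onto a smooth projective variety such that $\mC(Y)=\mC(X)^G$. By equivariant resolution of singularities, one exists after an equivariant birational modification of $X$. Its fibres are connected, because $\mC(X)^G$ is algebraically closed in $\mC(X)$. By Rosenlicht's theorem there is a dense, open, $G$-stable subset $X_0$ such that the non-empty fibres of $f|_{X_0}$ are orbits. Hence there is a dense open subset $Y_0\subset Y$ over which $f$ is smooth with almost homogeneous fibres. We fix an ample divisor $A$ on $Y$, with $A=0$ if $Y$ is a point.

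A prime divisor is \textit{horizontal} if it dominates $Y$. A divisor, not necessarily effective, is \textit{vertical} if it has no horizontal component. A vertical prime divisor $E$ is $G$-stable, being a component of $f^{-1}(f(E))$. A horizontal $G$-stable prime divisor does not meet $X_0$, so there are finitely many of them. Let $\calV_0\subset N^1(X)$ be the convex cone generated by the vertical prime divisors and let $\calV$ be its closure.

\begin{lem}\label{vertical}
Let $f:X\to Y$ be a quotient morphism.
\begin{enumerate}
\item If $\calO(D)$ is trivial on one fibre over $Y_0$, then $D$ is linearly equivalent to a vertical divisor.
\item A numerically trivial $\mQ$-divisor on $X$ is $\mQ$-linearly equivalent to the pullback of a numerically trivial $\mQ$-divisor on $Y$.
\item $\calV+\eps[f^*A]\subset\calV_0$ for every $\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ be the fibre. Since $H^1(F,\calO_F)=0$, a trivializing section extends over a neighbourhood of $f(F)$ by cohomology and base change. The divisor of this rational section misses $F$, so it is vertical.

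(2) A multiple of the divisor is the pullback of an algebraically trivial divisor by the Albanese morphism. This morphism contracts the fibres over $Y_0$, so it factors through a rational map from $Y$ to an abelian variety. Such a map is a morphism.

(3) If $E$ is a vertical prime divisor, then $kf^*A-E$ is linearly equivalent to an effective vertical divisor for $k\gg0$. Thus $[f^*A]$ lies in the relative interior of $\calV_0$, and the claim follows by convexity.
\end{proof}

\subsection{Slopes}\label{sez: slopes}

A curve class $\alpha\in N^1(X)^*$ is \textit{movable} if it is non-negative on $\Eff(X)$; we allow $\alpha=0$. The degree of a torsion-free sheaf $\calE$ is $\deg\calE=\alpha\cdot c_1(\calE)$, and its slope is the degree divided by the rank. These numbers are unaffected by closed subsets of codimension two. Let $\mu_{\max}(\calE)$ be the largest slope of a nonzero subsheaf. Then $\mu_{\min}(\calE)=-\mu_{\max}(\calE^*)$ is the smallest slope of a nonzero torsion-free quotient. We set $\mu_{\min}(0)=+\infty$.

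We use two facts, valid for every movable class (see \cite{GKP16}, \S2 and \S4). First, $\calE$ has a unique Harder--Narasimhan filtration, whose last quotient has slope $\mu_{\min}(\calE)$. Second, the reflexive tensor product of two semistable sheaves is semistable. It follows that
\[\mu_{\max}\big((\calE\otimes\calE')^{**}\big)\leq\mu_{\max}(\calE)+\mu_{\max}(\calE').\]
If $\calE$ is generated by global sections at a general point, then $\mu_{\min}(\calE)\geq0$, because the determinant of each torsion-free quotient has a nonzero section.

\subsection{Unstable vectors}\label{sez: unstable}

Let $S$ be a connected semisimple group and let $V$ be an $S$-module. We denote by $\mP(V)$ the space of lines in $V$. A point of $\mP(V)$ is \textit{unstable} if all homogeneous $S$-invariants of positive degree vanish at it. We use the following form of the stratification of the unstable locus (see \cite{Ke78}, \cite{Ki84}, \S\S12--13, and \cite{RR84}, \S1).

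The unstable locus is a finite disjoint union of locally closed $S$-stable strata. For each stratum there are a parabolic subgroup $P\subset S$, a $P$-submodule $V_+\subset V$ and a $P$-stable open subset $\Omega\subset\mP(V_+)$ with these properties:
\begin{itemize}
\item the natural map $S\times_P\mP(V_+)\to\mP(V)$ sends $S\times_P\Omega$ isomorphically onto the stratum;
\item for each point of $\Omega$ there is a homogeneous polynomial $p$ on $V_+$, of positive degree and nonzero at that point, such that $p(gv)=\chi(g)p(v)$ for all $g\in P$. Here $\chi$ is the character by which $P$ acts on a $P$-stable line $\mC v_\chi$ of some simple $S$-module.
\end{itemize}

\section{Effective cone of a projective $G$-variety}

Let $P$ be a maximal parabolic subgroup of $G$ and let $\psi:X\dashrightarrow G/P$ be an equivariant rational map. Since $\psi$ is defined in codimension one, the ample generator of $\Pic(G/P)$ pulls back to a class $M_\psi\in\Pic(X)$. We call $M_\psi$ a \textit{flag class}; it is the class of a nonzero effective divisor. Let $\calM(X)$ be the set of flag classes. If $X$ has a dense orbit $G/H$, they come from the maximal parabolic subgroups which contain $H$.

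\begin{thm}\label{cone}
Let $f:X\to Y$ be a quotient morphism and let $E_1,\dots,E_s$ be the horizontal $G$-stable prime divisors. Then
\[\PE(X)=\calV+\sum_{i=1}^s\mR^{\geq0}[E_i]+\sum_{M\in\calM(X)}\mR^{\geq0}[M],\]
where the sums are finite sums and no closure is taken. The rays $\mR^{\geq0}[M]$ can accumulate only in $\calV$.
\end{thm}

\begin{cor}\label{nonvanishing}
If $D$ is a pseudo-effective $\mQ$-divisor and $\eps>0$ is rational, then $D+\eps f^*A$ is $\mQ$-effective.
\end{cor}

\begin{cor}\label{polyhedral}
Suppose that the general $G$-orbit in $X$ has codimension at most one. Then $\Eff(X)$ is generated by finitely many $G$-stable prime divisors and finitely many flag classes. In particular, it is closed and rational polyhedral.
\end{cor}

We first find generators of $\Eff(X)$. Then we control the flag classes on a fibre and in the vertical directions. The next proposition extends \cite{Ru09}, Theorems 3.1 and 3.2(6), and the description in \cite{TTT26}, \S18.

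\begin{prop}\label{generators}
Every effective divisor $D$ on $X$ has a positive multiple which is linearly equivalent to the sum of an effective $G$-stable divisor and of finitely many flag classes.
\end{prop}

\begin{proof}
We can suppose $\calO(D)$ linearized. Let $W$ be a simple submodule of $H^0(X,\calO(D))$ and let $V=W^*$. We obtain an equivariant rational map $\varphi:X\dashrightarrow\mP(V)$. The class of $D$ is the sum of $\varphi^*\calO(1)$ and of the fixed part of $W$, which is $G$-stable. So it is enough to treat $\varphi^*\calO(1)$. The radical $R$ of $G$ acts on $V$ by a character. Write $G=RS$ with $S$ connected and semisimple.

Suppose that some point in the image of $\varphi$ is not unstable for $S$. Then an invariant of some degree $d>0$ defines a $G$-stable divisor of $\mP(V)$ which does not contain the image. Its pullback is an effective $G$-stable divisor in the class $\varphi^*\calO(d)$.

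Otherwise, a dense open subset of $X$ is mapped to a single unstable stratum. With the notation of \S\ref{sez: unstable}, $\varphi$ lifts to a rational map
\[\tilde\varphi:X\dashrightarrow Z=S\times_P\mP(V_+).\]
This map is $G$-equivariant, with $R$ acting trivially on $Z$. Its image contains a point $[1,v]$ with $v\in\Omega$; choose $p$ and $\chi$ for this point, and let $d=\deg p$. Let $\calL^{-1}$ be the line bundle on $S/P$ with fibre $\mC gv_\chi$ at $gP$, so that $\calL$ is globally generated. Let $\rho:Z\to S/P$ be the projection.

The rule $[g,w]\mapsto p(w)\,gv_\chi$ is well defined on $S\times_PV_+$ and is homogeneous of degree $d$ in $w$. Hence it gives an $S$-invariant section of $\calO(d)\otimes\rho^*\calL^{-1}$, which does not vanish on the image of $\tilde\varphi$. Since $\tilde\varphi$ is defined in codimension one, we get
\[\varphi^*\calO(d)\simeq(\rho\tilde\varphi)^*\calL\otimes\calO(E)\]
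with $E$ effective and $G$-stable. Finally, $S/P$ is a flag variety of $G$, and $\calL$ is a tensor product of pullbacks of ample generators from flag varieties of Picard number one. Thus $(\rho\tilde\varphi)^*\calL$ is a sum of flag classes.
\end{proof}

\begin{lem}\label{finite}
If $X$ is almost homogeneous, then $\calM(X)$ is finite.
\end{lem}

\begin{proof}
Let $G/H$ be the dense orbit. There are finitely many maximal parabolic subgroups up to conjugacy, so we fix $P$. The equivariant rational maps to $G/P$ are the maps $\psi_z:gH\mapsto gz$ with $z\in(G/P)^H$.

Let $T$ be a smooth, irreducible, locally closed subvariety of $(G/P)^H$. The $\psi_z$ form a rational map $T\times X\dashrightarrow G/P$. Let $\calL$ be the pullback of the ample generator to $T\times X$. The indeterminacy locus has codimension at least two. So, for $z$ in a dense open subset of $T$, it meets $\{z\}\times X$ in codimension at least two, and $M_{\psi_z}=\calL|_{\{z\}\times X}$. This class does not depend on $z$, because $\Pic(X)$ is discrete. We conclude by noetherian induction on $(G/P)^H$.
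\end{proof}

\begin{lem}\label{wronskian}
Let $f:X\to Y$ be a quotient morphism and let $L$ be a divisor on $X$. There is a vertical divisor $V_L$ with the following property. If $V$ is vertical and $H^0(X,\calO(L+V))\neq0$, then $V+V_L$ is linearly equivalent to an effective vertical divisor.
\end{lem}

\begin{proof}
Replacing $G$ with a finite cover, we suppose $\calO(L)$ linearized. Then the enveloping algebra $U(\gog)$ acts $\mC(Y)$-linearly on the rational sections of $\calO(L)$. It preserves $H^0(X,\calO(L+V))$ for each vertical $V$, because $V$ is $G$-stable. The rational sections with vertical poles form a finite-dimensional $\mC(Y)$-vector space. We can suppose that it is nonzero; let $s_1,\dots,s_r$ be a basis.

We claim that there are $u_1,\dots,u_r\in U(\gog)$ with $w:=\det(u_js_i)\neq0$. Otherwise the $\mC(X)$-vector space
\[\Big\{(c_i)\in\mC(X)^r:\ \sum c_i\,us_i=0\ \text{ for all }u\in U(\gog)\Big\}\]
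is nonzero. By the Leibniz rule it is stable under $\gog$. Take a nonzero element with minimal support and with one coordinate equal to $1$. By minimality it is killed by $\gog$, so its coordinates lie in $\mC(X)^G=\mC(Y)$. This contradicts the independence of the $s_i$.

Let $V_1$ be a vertical divisor such that all the $s_i$ lie in $H^0(X,\calO(L+V_1))$. Let $V_2$ be the vertical part of the divisor of $w$, seen as a rational section of $\calO(rL)$. Set $V_L=V_2+(r-1)V_1$.

Now let $s=\sum c_is_i$ be a nonzero element of $H^0(X,\calO(L+V))$, with $c_i\in\mC(Y)$, and choose $i$ with $c_i\neq0$. If we replace $s_i$ with $s$ in the determinant, we obtain $c_iw$. Therefore $c_iw$ is a section of $\calO(rL+V+(r-1)V_1)$, that is,
\[\divi(c_i)+\divi(w)+V+(r-1)V_1\geq0.\]
The divisor of $c_i$ is vertical. Taking vertical parts, we find $\divi(c_i)+V+V_L\geq0$.
\end{proof}

\begin{prop}\label{bounded}
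Let $f:X\to Y$ be a quotient morphism. There are finitely many divisors $N_1,\dots,N_k$ such that each flag class is the class of $N_j+V$ for some $j$ and some effective vertical divisor $V$.
\end{prop}

\begin{proof}
By Lemma \ref{vertical}(1), the quotient of $\Pic(X)$ by the classes of vertical divisors is countable. Choose flag classes $M_{\psi_j}$ which represent, without repetition, the image of $\calM(X)$ in this quotient. A very general fibre $F$ meets the indeterminacy locus of every $\psi_j$ in codimension at least two. Hence $M_{\psi_j}|_F$ belongs to $\calM(F)$. These restrictions are distinct by Lemma \ref{vertical}(1), so there are finitely many of them by Lemma \ref{finite}.

Let $L_j$ be a divisor in the class $M_{\psi_j}$. Every flag class is the class of some $L_j+V$ with $V$ vertical, and it has a nonzero section. By Lemma \ref{wronskian} we can take $N_j=L_j-V_{L_j}$.
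\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Fix a norm on $N^1(X)$. Along a sequence of numerically distinct flag classes the norm tends to infinity, because they are lattice points. By Proposition \ref{bounded} their distance from $\calV$ is bounded. So their rays accumulate only in $\calV$.

It follows that the set $\Sigma$ of unit vectors lying in $\calV$, or on one of the rays in the statement, is compact. It is contained in $\PE(X)$, which contains no line. Hence the convex hull of $\Sigma$ is compact and does not contain $0$, and the convex cone generated by $\Sigma$ is closed. This cone contains $\Eff(X)$ by Proposition \ref{generators}, so it equals $\PE(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonvanishing}]
By Theorem \ref{cone} and Lemma \ref{vertical}(3), the class of $D+\frac\eps2f^*A$ is a non-negative combination of finitely many classes of effective divisors. Since it is rational, we can choose rational coefficients. By Lemma \ref{vertical}(2) we then have $D+\eps f^*A\sim_\mQ E+f^*(T+\frac\eps2A)$, with $E$ effective and $T$ numerically trivial. The divisor $T+\frac\eps2A$ is ample, hence $\mQ$-effective.
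\end{proof}

\begin{proof}[Proof of Corollary \ref{polyhedral}]
Push-forward by an equivariant birational morphism maps the effective cone onto the effective cone. It preserves $G$-stable divisors and flag classes. So we can suppose that there is a quotient morphism $f:X\to Y$, with $\dim Y\leq1$. The vertical prime divisors then have finitely many numerical classes $v_1,\dots,v_t$. By Proposition \ref{bounded}, each flag class is numerically of the form $[N_j]+\sum a_iv_i$ with $(a_i)\in\mathbb N^t$. For each $j$, the set of the $(a_i)$ which occur has finitely many minimal elements, by Dickson's lemma. By Proposition \ref{generators}, the corresponding flag classes generate $\Eff(X)$ together with the $v_i$ and the $[E_i]$.
\end{proof}

\section{Movable classes on an almost homogeneous variety}\label{sez: movable}

In this section $X$ has a dense orbit $G\cdot x_0=G/H$, and $\alpha$ is a movable class. We say that an effective divisor $E$ is \textit{null} if $\alpha\cdot E=0$; this holds if and only if all its components are null. Let $\mK_\alpha$ be the set formed by $0$ and by the rational functions whose divisor of poles is null. The divisor of zeros of such a function is null too, so $\mK_\alpha$ is a field.

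\begin{lem}\label{field}
There is a closed subgroup $K\supset H$ such that $\mK_\alpha=\mC(G/K)$ and $K/H$ is irreducible. The projection $\pi:X\dashrightarrow G/K$ is given by the complete linear system of a null divisor $N$. Every prime divisor which does not dominate $G/K$ is null.
\end{lem}

\begin{proof}
Let $N$ be a multiple of the sum of the divisors of poles of a finite set of generators of $\mK_\alpha$, chosen so that $\calO(N)$ is linearized. The space of functions $H^0(X,\calO(N))$ lies in $\mK_\alpha$ and generates it. The associated rational map $\pi$ is equivariant, so it maps $G/H$ onto an orbit $G/K$ with function field $\mK_\alpha$.

If a rational function is a root of a monic polynomial over $\mK_\alpha$, then its poles are among the poles of the coefficients. So $\mK_\alpha$ is algebraically closed in $\mC(X)$, and the fibre $K/H$ is irreducible. Finally, if a prime divisor does not dominate $G/K$, then a nonzero element of $\mC(G/K)$ vanishes along it, so it is null.
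\end{proof}

\begin{thm}\label{slope}
Let $\calF\subset T_X$ be the saturated subsheaf of the vectors tangent to the fibres of $\pi$. Then $\mu_{\min}(\calF)>0$.
\end{thm}

The idea is that a quotient of $\calF$ of degree zero produces an ideal of the Lie algebra $\gok$ of $K$, and this ideal produces an element of $\mK_\alpha$ which is not constant on a fibre. Each step needs a lemma.

Let $\gol$ be an $H$-stable subspace of $\gog$. Then $gH\mapsto\Ad(g)\gol$ defines a rational map $\gamma_\gol$ from $X$ to a Grassmannian. Let $\calS_\gol$ be the saturated subsheaf of $\gog\otimes\calO_X$ with fibre $\Ad(g)\gol$ at $gH$. Every saturated $G$-stable subsheaf of $\gog\otimes\calO_X$ has this form.

\begin{lem}\label{normalizer}
We have $\deg\calS_\gol\leq0$, with equality if and only if $K$ normalizes $\gol$.
\end{lem}

\begin{proof}
The Pl\"ucker coordinates of $\gamma_\gol$ span a linear system without fixed components, of class $-c_1(\calS_\gol)$. This gives the inequality. Two general members have no common component. So the degree is zero if and only if all the ratios of Pl\"ucker coordinates lie in $\mK_\alpha$. This means that $\gamma_\gol$ factors through $G/K$.
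\end{proof}

\begin{lem}\label{forms}
Let $\Gamma$ be a connected linear group which acts with a dense orbit on a smooth irreducible variety $F$, not necessarily complete. Let $\gol$ be a proper ideal of its Lie algebra $\gok$. Suppose that there is a regular $1$-form $\omega$ on $F$, with values in $\gok/\gol$, such that $\omega(\xi_F)=\xi+\gol$ for each $\xi\in\gok$, where $\xi_F$ is the vector field defined by $\xi$. Then $F$ has a non-constant regular function.
\end{lem}

\begin{proof}
Let $\Gamma/\Lambda$ be the dense orbit. The Lie algebra of $\Lambda$ is contained in $\gol$, because its vector fields vanish at the base point. Enlarging $\gol$, we can suppose that $\gok/\gol$ is simple or one-dimensional.

Suppose that $\gok/\gol$ is simple. Let $\overline\Gamma$ and $\overline\Lambda$ be the images of $\Gamma$ and $\Lambda$ in $\mathrm{Aut}(\gok/\gol)$. Then $\overline\Gamma$ has Lie algebra $\gok/\gol$ and $\overline\Lambda$ is finite. So $\overline\Gamma/\overline\Lambda$ is affine of positive dimension. Let $W$ be a finite-dimensional $\Gamma$-submodule of its coordinate ring which contains a non-constant function. We regard $W$ as a space of rational functions on $F$; it is killed by $\gol$. Write $\omega=\sum\omega_i\xi_i$ in a basis of $\gok/\gol$. Then
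\[d\phi=\sum(\xi_i\phi)\,\omega_i\qquad\text{for all }\phi\in W,\]
because both sides agree on the vector fields $\xi_F$. Suppose that some element of $W$ has a pole along a prime divisor of $F$, and choose $\phi\in W$ with a pole of maximal order $k$. The left side has a pole of order $k+1$, and the right side has a pole of order at most $k$. This is impossible, so $W$ consists of regular functions.

Suppose now that $\gok/\gol=\mC$. The pullback of $\omega$ to $\Gamma$ is an invariant form which comes from the abelianization of $\Gamma$. The latter is the product of a vector group and a torus. So we can write the pullback as
\[du+\sum c_j\,\frac{d\chi_j}{\chi_j},\]
where $u:\Gamma\to\mG_a$ and $\chi_j:\Gamma\to\mG_m$ are homomorphisms, and the numbers $c_j$ are linearly independent over $\mQ$. This form vanishes on $\Lambda^0$, whose image in the abelianization is again the product of a vector group and a torus. Looking at the two factors, we see that $u$ and all the $\chi_j$ are trivial on $\Lambda^0$. Then $u$ is trivial on $\Lambda$. The same holds for the $\chi_j$, after replacing them with a common power and rescaling the $c_j$. Thus $u$ and the $\chi_j$ are rational functions on $F$, and they are not all constant.

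Let $E$ be a prime divisor of $F$. A pole of $u$ along $E$ would give a pole of $\omega$ of order at least two, so $u$ is regular along $E$. The residue of $\omega$ along $E$ is then $\sum c_j\,\mathrm{ord}_E(\chi_j)$. It is zero, so $\mathrm{ord}_E(\chi_j)=0$ for all $j$. Hence $u$ and the $\chi_j$ are regular on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
Suppose that $\mu_{\min}(\calF)\leq0$, and let $\calQ$ be the last quotient of the Harder--Narasimhan filtration of $\calF$. The filtration is $G$-stable, by uniqueness. The action gives an equivariant map $\gog\otimes\calO_X\to T_X$, which sends $\calS_\gok$ to $\calF$, surjectively over $G/H$. Let $b:\calS_\gok\to\calQ$ be the induced map. Its kernel is saturated and $G$-stable, so it is $\calS_\gol$ for some $\gol\subsetneq\gok$. Let $R$ be the divisor of zeros of the determinant of $\calS_\gok/\calS_\gol\to\calQ$. We have $\deg\calS_\gok=0$ by Lemma \ref{normalizer}, hence
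\[0\geq\deg\calQ=-\deg\calS_\gol+\alpha\cdot R.\]
Both terms on the right are non-negative, so both vanish. Thus $R$ is null and $K$ normalizes $\gol$. In particular, $\gol$ is a proper ideal of $\gok$.

Let $U\subset X$ be the set of points where the following conditions hold: $\pi$ is defined and takes its value in $G/K$; the sheaves $\calS_\gok$, $\calS_\gol$ and $\calF$ are subbundles; $\calQ$ is locally free; $b$ is surjective. The set $U$ is open, $G$-stable and contains $G/H$. A prime divisor which misses $U$ is a component of $R$ or does not dominate $G/K$. In both cases it is null.

Let $F$ be the fibre of $\pi:U\to G/K$ through $x_0$. Then $U\simeq G\times_KF$. So $\pi|_U$ is smooth, and $F$ is a smooth irreducible variety in which $K/H$ is a dense $K^0$-orbit. By density we have $\calF|_F=T_F$, $\calS_\gok|_F=\gok\otimes\calO_F$ and $\calS_\gol|_F=\gol\otimes\calO_F$. The map
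\[T_F\longrightarrow\calQ|_F\simeq(\gok/\gol)\otimes\calO_F\]
is therefore a form as in Lemma \ref{forms}. Hence there is a non-constant regular function $\phi_0$ on $F$.

This function lies in a finite-dimensional $K$-submodule $W$ of $\calO(F)$. The sheaf of sections of the vector bundle $G\times_KW$ is a subsheaf of $\pi_*\calO_U$. So $\phi_0$ extends to a regular function $\phi$ on $U\cap\pi^{-1}(\Omega)$, where $\Omega$ is a neighbourhood of the base point of $G/K$. A pole of $\phi$ on $X$ misses $U$ or does not dominate $G/K$, so it is null. Thus $\phi\in\mK_\alpha=\mC(G/K)$. Since $\pi|_U$ is faithfully flat, $\phi$ is the pullback of a regular function on $\Omega$. Then $\phi_0$ is constant, a contradiction.
\end{proof}

\begin{rem}
The sheaves $T_X/\calF$ and $(\gog\otimes\calO_X)/\calS_\gok$ agree away from null divisors and from a subset of codimension two. So $T_X/\calF$ has degree zero, and it is semistable by \S\ref{sez: slopes}. Thus $\calF$ is exactly the part with positive slopes of the Harder--Narasimhan filtration of $T_X$.
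\end{rem}

\section{Bigness and Iitaka dimension of divisors}

First we treat almost homogeneous varieties. Then we specialize to nef divisors, and finally we return to arbitrary actions.

\subsection{Almost homogeneous varieties}

Suppose that $X$ has a dense orbit $G\cdot x_0=G/H$, and let $\Phi$ be a face of $\Eff(X)$. This cone is polyhedral by Corollary \ref{polyhedral}, so there is a movable class $\alpha$ with $\Phi=\Eff(X)\cap\alpha^\perp$. The null divisors are the effective divisors whose class lies in $\Phi$. Hence the subgroup given by Lemma \ref{field} depends only on $\Phi$; we denote it by $K_\Phi$.

\begin{thm}\label{abundance}
Let $D$ be a pseudo-effective $\mR$-divisor on an almost homogeneous variety $X$. Let $\Phi$ be the smallest face of $\Eff(X)$ containing $[D]$ and let $q=\dim G/K_\Phi$.
\begin{enumerate}
\item For each divisor $B$ there is $C>0$ such that $h^0(X,\lfloor mD\rfloor+B)\leq Cm^q$ for all $m\geq1$.
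\item There are a divisor $B$ and $c>0$ such that $h^0(X,\lfloor mD\rfloor+B)\geq cm^q$ for all $m\geq1$.
\item If $D$ is a $\mQ$-divisor, then it is $\mQ$-effective, $\kappa(D)=\kappa_\sigma(D)=q$, and its Iitaka fibration is birationally equivalent to $G/H\to G/K_\Phi$.
\end{enumerate}
In particular, $D$ is big if and only if $K_\Phi=H$.
\end{thm}

On a general variety the growth in (1) and (2) need not even have an integral exponent (see \cite{Le22}). To prove the upper bound we combine Theorem \ref{slope} with the following estimate, in which the group plays no role.

\begin{prop}\label{jets}
Let $\alpha$ be a movable class on $X$ and let $\calF\subset T_X$ be a saturated subsheaf of rank $n-q$. Suppose that $\mu_{\min}(\calF)\geq\mu>0$ and $\mu_{\min}(T_X/\calF)\geq0$. Let $B_0$ be very ample. Then every effective divisor $L$ satisfies
\[h^0(X,L)\leq2\Big(1+\frac{2\,\alpha\cdot L}{\mu}\Big)^{n-q}\big(1+L\cdot B_0^{n-1}\big)^q.\]
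\end{prop}

\begin{proof}
Let $W=H^0(X,\calO(L))$, $h=\dim W$ and $\ell=L\cdot B_0^{n-1}$. Set $\calW^0=W\otimes\calO_X$. For $k\geq1$, let $\calW^k$ be the kernel of the natural map from $\calW^0$ to the bundle of $(k-1)$-jets of $\calO(L)$. Its fibre at a general point consists of the sections which vanish there to order at least $k$. A divisor in $|L|$ has multiplicity at most $\ell$ at each point, so $\calW^{\ell+1}=0$. Moreover,
\[\calW^k/\calW^{k+1}\subset\Sym^k\Omega_X\otimes\calO(L).\]

We now remove a closed subset of codimension two, so that $\calF$ is a subbundle. Let $\calN=(T_X/\calF)^*$. The sequence $0\to\calN\to\Omega_X\to\calF^*\to0$ induces a filtration of each $\Sym^k\Omega_X$. Thus $W\otimes\calO_X$ has a finite filtration with quotients
\[\calG_{k,j}\subset\Sym^{k-j}\calN\otimes\Sym^j\calF^*\otimes\calO(L),\qquad0\leq j\leq k\leq\ell.\]
Let $r_{k,j}$ be the rank of $\calG_{k,j}$. A symmetric power is a direct summand of the tensor power, so \S\ref{sez: slopes} gives $\deg\calG_{k,j}\leq r_{k,j}(\alpha\cdot L-j\mu)$. The sum of these degrees is $\deg(W\otimes\calO_X)=0$, and the sum of the ranks is $h$. Hence
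\[\sum_{k,j}j\,r_{k,j}\leq h\,\frac{\alpha\cdot L}{\mu}.\]
Let $J=\lfloor2\,\alpha\cdot L/\mu\rfloor$. The terms with $j>J$ then have total rank at most $h/2$. The terms with $j\leq J$ have total rank at most $(J+1)^{n-q}(\ell+1)^q$, by counting monomials. The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
Choose $\alpha$ as above, and let $N$ and $\calF$ be as in \S\ref{sez: movable}.

(1) The sheaf $\calF$ has rank $n-q$ and $\mu_{\min}(\calF)>0$, by Theorem \ref{slope}. The sheaf $T_X/\calF$ is generated by $\gog$ over $G/H$, so $\mu_{\min}(T_X/\calF)\geq0$. Let $L=\lfloor mD\rfloor+B$. Since $\alpha\cdot D=0$, the number $\alpha\cdot L$ is bounded independently of $m$, while $L\cdot B_0^{n-1}=O(m)$. We conclude by Proposition \ref{jets}.

(2) The class $[D]$ lies in the relative interior of $\Phi$, and $[N]\in\Phi$. So $[D]-\delta[N]\in\Phi$ for some rational $\delta>0$. Let $D_1,\dots,D_r$ be effective divisors which generate $\Eff(X)$, and let $t=\lfloor\delta m\rfloor$. Write $m[D]-t[N]=\sum a_i[D_i]$ with $a_i\geq0$. As $m$ varies, the integral divisors
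\[\lfloor mD\rfloor-tN-\sum\lfloor a_i\rfloor D_i\]
have bounded numerical classes, so they give finitely many elements of $\Pic(X)$. Choose $B$ so that each of them has a nonzero section after adding $B$. Then $h^0(X,\lfloor mD\rfloor+B)\geq h^0(X,tN)\geq\binom{t+q}{q}$, because the image of the map given by $|N|$ has dimension $q$.

(3) The class of $D-\delta N$ is a non-negative rational combination of the $[D_i]$. Hence, for $m$ sufficiently divisible, $mD$ is linearly equivalent to the sum of $N$ and an effective divisor. So the field generated by the ratios of sections of $\calO(mD)$ contains $\mK_\alpha$. It is also contained in $\mK_\alpha$, because all the members of $|mD|$ are null. Thus it equals $\mC(G/K_\Phi)$.

Finally, $D$ is big if and only if $\kappa_\sigma(D)=n$. As $K_\Phi/H$ is irreducible, this means that $K_\Phi=H$.
\end{proof}

\subsection{Bigness of nef divisors}

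We keep the previous notation. Let $\Gamma$ be a closed subgroup of $G$ isomorphic to $\mG_a$ or $\mG_m$. We denote by $C_\Gamma$ the closure of $\Gamma\cdot x_0$, and we set $D\cdot C_\Gamma=0$ when $C_\Gamma$ is a point.

\begin{thm}\label{nef}
Let $D$ be a nef $\mR$-divisor on an almost homogeneous variety $X$. Then $K_\Phi^0$ is generated by the subgroups $\Gamma$ such that $D\cdot C_\Gamma=0$. In particular, $D$ is big if and only if $D\cdot C_\Gamma>0$ for every $\Gamma$ which is not contained in $H$.
\end{thm}

\begin{proof}
Write $K=K_\Phi$. A connected linear group is generated by its subgroups isomorphic to $\mG_a$ or $\mG_m$. So it is enough to prove that $D\cdot C_\Gamma=0$ if and only if $\Gamma\subset K$. We can suppose that $\Gamma\not\subset H$.

Let $\tau:X'\to X$ be an equivariant resolution of the map given by $|N|$, with $X'$ smooth and projective, which is an isomorphism over $G/H$. Let $N'$ be the moving part of $\tau^*N$, let $D'=\tau^*D$ and let $C'$ be the strict transform of $C_\Gamma$. The divisors $D'$ and $N'$ are nef, and $D'-\delta N'$ is pseudo-effective for some $\delta>0$.

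The translates of $C'$ cover $G/H$, so the class of $C'$ is movable. If $D\cdot C_\Gamma=0$, then $N'\cdot C'=0$. Hence $\pi$ contracts $\Gamma\cdot x_0$, and $\Gamma\subset K$.

Conversely, suppose that $\Gamma\subset K$; then $q<n$. Let $B$ be ample on $X'$. By Theorem \ref{abundance}, $D^{q+1}$ is numerically trivial. Replacing $q$ factors $D'$ with $\delta N'$, one at a time, we get
\[0=D'^{\,q+1}\cdot B^{n-q-1}\geq\delta^q\,D'\cdot N'^{\,q}\cdot B^{n-q-1}\geq0.\]
The class $N'^{\,q}$ is a positive multiple of the class of the closure $F'$ of $K/H$ in $X'$. So $D'|_{F'}$ is nef of degree zero, hence numerically trivial. Since $C'\subset F'$, we have $D\cdot C_\Gamma=0$.
\end{proof}

\begin{rem}
Let $\goh$ be the Lie algebra of $H$, and suppose that $\gog/\goh$ is a simple $H$-module. Then $K_\Phi$ is $H$ or $G$. So each pseudo-effective divisor is big or has numerical dimension zero, and each nef divisor which is not numerically trivial is big. For the indecomposable non-Hermitian symmetric spaces, the last statement is the observation which follows Theorem 4.2 of \cite{Ru09}.
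\end{rem}

\subsection{Arbitrary actions}

We can now prove our main result. Corollary \ref{nonvanishing} provides a first section, and Theorem \ref{abundance} controls the fibres.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety with an action of a connected linear algebraic group. Let $f:X\to Y$ be a quotient morphism, let $A$ be an ample divisor on $Y$, and let $D$ be a pseudo-effective $\mQ$-divisor on $X$. Then, for every rational $\eps>0$, the divisor $D+\eps f^*A$ is $\mQ$-effective and
\[\kappa(D+\eps f^*A)=\kappa_\sigma(D+\eps f^*A)=\kappa(D|_F)+\dim Y,\]
where $F$ is a very general fibre of $f$.
\end{thm}

\begin{proof}
Write $D_\eps=D+\eps f^*A$ and $d=\dim Y$. By Corollary \ref{nonvanishing}, both $D_\eps$ and $D_{\eps/2}$ are $\mQ$-effective. Hence $D|_F\sim_\mQ D_\eps|_F$ is $\mQ$-effective. The fibre $F$ is almost homogeneous, so Theorem \ref{abundance} applies to it. Let $q=\kappa(D|_F)$.

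First we prove that $\kappa_\sigma(D_\eps)\leq q+d$. Let $B_0$ be very ample on $X$, let $L$ be an effective divisor, and let $\ell=L\cdot B_0^{n-1}$. We filter $H^0(X,\calO(L))$ by the order of vanishing along $F$, which is at most $\ell$. The conormal bundle of $F$ is trivial of rank $d$. Therefore
\[h^0(X,L)\leq(\ell+1)^d\,h^0(F,L|_F).\]
Apply this to the class of $\lfloor mD_\eps\rfloor+B$, where $B$ is fixed. We have $\ell=O(m)$, and the last factor is $O(m^q)$ by Theorem \ref{abundance}(1). This gives the inequality.

It remains to prove that $\kappa(D_\eps)\geq q+d$. Choose $m$ so that $mD_\eps$ is integral and the map given by $H^0(F,\calO(mD_\eps)|_F)$ has an image of dimension $q$. Since $F$ is very general, this space is the fibre of $f_*\calO(mD_\eps)$ at the point $f(F)$. Choose $b=b_1+b_2$ so that $f_*\calO(mD_\eps)\otimes\calO(b_1A)$ is globally generated and $b_2A$ is very ample. Then the linear system $|mD_\eps+bf^*A|$ separates the general fibres of $f$, and it restricts to the complete linear system on $F$. So its image has dimension at least $q+d$. With $t=2b/\eps$ we have
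\[(m+t)D_\eps=(mD_\eps+bf^*A)+tD_{\eps/2},\]
and the last summand is $\mQ$-effective. Hence $\kappa(D_\eps)\geq q+d$.
\end{proof}

\begin{rem}
Smoothness is not a real restriction. If $X$ is only normal, the theorem applies to the pullback of any pseudo-effective $\mQ$-Cartier divisor to an equivariant resolution. In particular, every such divisor on a normal, projective, almost homogeneous variety is $\mQ$-effective and abundant.
\end{rem}

\section{Final remarks}

One cannot take $\eps=0$ in Theorem \ref{main}. Let $\calL$ be a line bundle of degree zero and infinite order on an elliptic curve $Y$, and let $X=\mP(\calO_Y\oplus\calL)$, with the action of $\mG_m$ on the fibres. The tautological divisor $D$ is nef of numerical dimension one, but $h^0(X,mD)=1$ for all $m\geq0$. After a twist by a very general element of $\Pic^0(Y)$, no positive multiple has a section. This surface has a dense orbit under a semiabelian variety, so Theorem \ref{abundance} fails for non-linear groups. The bound in Corollary \ref{polyhedral} is also sharp: the pseudo-effective cone of $\mP^1\times Y\times Y$ is not polyhedral.

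Abundance cannot be improved to semiampleness or to finite generation. The following example is a variant of one of Zariski. Let $C$ be a smooth cubic in a plane $\Pi\subset\mP^3$. Choose twelve points $p_i\in C$ such that $\calO_C(4)(-\sum p_i)$ has infinite order, and let $X$ be the blow-up of $\mP^3$ at these points. The translations of $\mP^3\smallsetminus\Pi$ fix $\Pi$ pointwise, so $X$ is almost homogeneous under $\mG_a^3$. Let $L$ be the pullback of a hyperplane, and let $\widetilde\Pi$ and $\widetilde C$ be the strict transforms. The divisor $D=3L+\widetilde\Pi$ is big. Its restriction to $\widetilde\Pi$ is $L|_{\widetilde\Pi}+\widetilde C$, which has degree zero on $\widetilde C$, so $D$ is nef. But $D|_{\widetilde C}$ has infinite order. So $D$ is not semiample, and its section ring is not finitely generated (see \cite{La04}, Theorem 2.3.15). In particular, the varieties in Theorem \ref{abundance} need not be Mori dream spaces.

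We have used the characteristic of the ground field in an essential way in \S\ref{sez: slopes} and in Lemmas \ref{wronskian} and \ref{forms}. We do not know whether Theorem \ref{main} holds in positive characteristic.

\begin{thebibliography}{GKP16}

\bibitem[Bo79]{Bo79} F. A. Bogomolov, \textit{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499--555.

\bibitem[Br89]{Br89} M. Brion, \textit{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989), 397--424.

\bibitem[Br07]{Br07} M. Brion, \textit{The total coordinate ring of a wonderful variety}, J. Algebra 313 (2007), 61--99.

\bibitem[CP19]{CP19} F. Campana and M. P\u aun, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[Ec04]{Ec04} T. Eckl, \textit{Numerically trivial foliations}, Ann. Inst. Fourier 54 (2004), 887--938.

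\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus and T. Peternell, \textit{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[HT99]{HT99} B. Hassett and Y. Tschinkel, \textit{Geometry of equivariant compactifications of $\mG_a^n$}, Int. Math. Res. Not. (1999), 1211--1230.

\bibitem[Ke78]{Ke78} G. Kempf, \textit{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Ki84]{Ki84} F. Kirwan, \textit{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Kn93]{Kn93} F. Knop, \textit{\"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. 213 (1993), 33--36.

\bibitem[KKLV]{KKLV} F. Knop, H. Kraft, D. Luna and T. Vust, \textit{Local properties of algebraic group actions}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--75.

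\bibitem[Lau17]{Lau17} C.-C. Lau, \textit{Numerical dimension and locally ample curves}, arXiv:1703.08265.

\bibitem[La04]{La04} R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Le22]{Le22} J. Lesieutre, \textit{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. 31 (2022), 113--126.

\bibitem[Na04]{Na04} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[RR84]{RR84} S. Ramanan and A. Ramanathan, \textit{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984), 269--291.

\bibitem[Ru09]{Ru09} A. Ruzzi, \textit{Effective and big divisors on a projective symmetric variety}, arXiv:0906.5226.

\bibitem[TTT26]{TTT26} R. Takloo-Bighash, S. Tanimoto and Y. Tschinkel, \textit{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

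\end{thebibliography}

\end{document}
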